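\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left|#1\right|}
\def\e{\varepsilon}

\title{A short proof of convergence to equilibrium for the
  generalized Becker-D\"oring equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Ca\~nizo's theorem on the generalized
  Becker-D\"oring equations with detailed balance: a solution of
  density $\rho_0$ tends to the equilibrium of density
  $\min\{\rho_0,\rho_s\}$, where $\rho_s$ is the critical density, and
  the convergence is strong when $\rho_0 \leq \rho_s$. The proof rests
  on one observation. While the small clusters stay below a
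  subcritical equilibrium, the mass lying above any large multiple of
  that equilibrium cannot increase. The argument applies to every
  solution, with no approximation of the initial data, and needs fewer
  conditions on the coefficients than the original one.
\end{abstract}

\section{Introduction}

The Becker-D\"oring equations \cite{BD35,PL79} describe clusters that
grow and shrink by one particle at a time. In their generalized form,
a cluster may capture or release any group of at most $N$ particles.
If $c_k(t) \geq 0$ is the concentration of clusters of size $k$, the
equations are
\begin{equation}\label{eq:gBD}
  \dot c_k = \frac12 \sum_{j=1}^{k-1} W_{j,k-j}
  - \sum_{j=1}^\infty W_{jk} \quad (k \geq 1),
  \qquad
  W_{jk} := a_{jk} c_j c_k - b_{jk} c_{j+k},
\end{equation}
where the coefficients $a_{jk}$, $b_{jk}$ are symmetric and vanish if
$\min\{j,k\} > N$. In particular,
\begin{equation}\label{eq:large}
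  \dot c_k = \sum_{j=1}^N (W_{j,k-j} - W_{jk})
  \qquad \text{for } k > 2N.
\end{equation}

The density $\sum_k k c_k$ is constant in time, but under detailed
balance there are equilibria only up to a critical density $\rho_s$. A
free energy argument shows that every solution converges termwise to
some equilibrium. The difficulty is to say which one, since mass may
escape to infinite sizes as $t \to \infty$. One has to show that only
the excess over $\rho_s$ does so.

For $N=1$ this was proved by Ball, Carr and Penrose \cite{BCP86} for
rapidly decaying data, and for arbitrary data by Ball and Carr
\cite{BC88}; Slemrod \cite{S89} allowed rates of linear growth. For
general $N$ it was proved by Carr and da Costa \cite{CdC94} under a
decay condition, by da Costa \cite{dC98} for small density, and by
Ca\~nizo \cite{C05} for arbitrary data. The proof in \cite{C05}
develops \cite{BC88} and unpublished notes of Lauren\c{c}ot and
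Mischler. It derives a differential inequality for the tails
$\sum_{k \geq i} k c_k$, builds a supersolution adapted to the data,
and compares the two by Gronwall's lemma. The computation is carried
out for truncated data, whose higher moments are finite, so the result
concerns solutions that are limits of such approximations.

Tail supersolutions were used again for $N=1$ in \cite{CEL19}. A
different approach goes through lower bounds on the dissipation of
free energy. In \cite{C07} it covers a class of full
coagulation-fragmentation equations, but it requires a finite moment of
order greater than one. In \cite{Sch26} it is developed, by means of a
logarithmic Sobolev inequality, for monomer reactions in systems with
one or two components.

Our purpose is to prove the theorem of \cite{C05} more simply. We work
with the concentrations themselves and show that, for a suitable
subcritical equilibrium $q$ and every large $C$, the quantity
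\[
  \sum_{k=1}^\infty k \, (c_k(t) - C q_k)_+
\]
is nonincreasing after a time $t_0$ which does not depend on $C$. Its
value at $t_0$ tends to zero as $C \to \infty$, so no mass escapes.
There is no equation for the tails, no supersolution to construct, no
Gronwall argument, and no use of higher moments or approximate
solutions.

Sections \ref{sec:prp} and \ref{sec:main} contain this argument. Like
\cite{C05}, they start from the known convergence to \emph{some}
equilibrium. We prove that fact too, in section \ref{sec:weak}, so
that the proof depends on no earlier result about \eqref{eq:gBD}.

\section{Statement of the main result}

Let $X$ be the space of real sequences $x = \{x_k\}_{k \geq 1}$ with
$\norm{x} := \sum_k k \abs{x_k} < \infty$, and let $X^+$ be its cone
of nonnegative sequences. Convergence in this norm is called
\emph{strong}. \emph{Weak-$*$} convergence means convergence of each
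term together with boundedness of the norms. We write
$y_+ := \max\{y,0\}$.

\begin{dfn}
  A solution of \eqref{eq:gBD} is a map $c : [0,\infty[ \, \to X^+$
  such that, on every bounded interval, $\norm{c(t)}$ is bounded, each
  $c_k$ is absolutely continuous, and \eqref{eq:gBD} holds almost
  everywhere. An equilibrium is a constant solution.
\end{dfn}

We make the following assumptions.

\begin{hyp}[Generalized Becker-D\"oring]\label{hyp:gBD}
  For some $N \geq 1$, the symmetric coefficients $a_{jk}$, $b_{jk}$
  are positive when $\min\{j,k\} \leq N$ and zero otherwise.
\end{hyp}

\begin{hyp}[Detailed balance]\label{hyp:db}
  There are numbers $Q_k > 0$, with $Q_1 = 1$, such that
  $a_{jk} Q_j Q_k = b_{jk} Q_{j+k}$ for all $j,k \geq 1$.
\end{hyp}

\begin{hyp}[Growth]\label{hyp:growth}
  For some $K > 0$ and all $j,k \geq 1$, we have
  $a_{jk}, b_{jk} \leq K(j+k)$.
\end{hyp}

\begin{hyp}[Critical monomer concentration]\label{hyp:Q}
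  The ratio $Q_k / Q_{k+1}$ has a limit $z_s \in \, ]0,\infty[$.
\end{hyp}

\begin{hyp}[Regularity]\label{hyp:reg}
  For $j = 1,\dots,N$, we have $a_{jk}/a_{j,k+j} \to 1$ as
  $k \to \infty$.
\end{hyp}

By hypotheses \ref{hyp:gBD} and \ref{hyp:growth}, the series in
\eqref{eq:gBD} converge absolutely for every $c \in X^+$. Solutions
exist for all initial data in $X^+$ \cite[Theorem 2.4]{BC90}, although
we shall not need this.

The power series $\sum_k k Q_k z^k$ has radius of convergence $z_s$,
and the \emph{critical density} is
\[
  \rho_s := \sum_{k=1}^\infty k Q_k z_s^k \in \, ]0,\infty].
\]
For each finite $\rho \in [0,\rho_s]$ there is exactly one
$z \in [0,z_s]$ with $\sum_k k Q_k z^k = \rho$. By detailed balance,
$c^\rho := \{Q_k z^k\}_{k \geq 1}$ is then an equilibrium of density
$\rho$. There are no other equilibria, as one sees by applying Theorem
\ref{thm:weak} below to a constant solution.

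\begin{thm}\label{thm:main}
  Assume hypotheses \ref{hyp:gBD}--\ref{hyp:reg}. Let $c$ be any
  solution of \eqref{eq:gBD}, and let $\rho_0 := \norm{c(0)}$. Then,
  as $t \to \infty$:
  \begin{enumerate}
  \item if $\rho_0 \leq \rho_s$, $c(t)$ converges strongly to
    $c^{\rho_0}$;
  \item if $\rho_0 > \rho_s$, $c(t)$ converges weak-$*$ to
    $c^{\rho_s}$.
  \end{enumerate}
\end{thm}

\begin{rem}
  This contains the main theorem of \cite{C05}, whose hypotheses 1--5
  imply ours and whose admissible solutions are solutions in our
  sense. Besides admissibility, we have dropped the condition
  $Q_j Q_k \leq Q_{j+k}$ and the uniform bound on
  $\abs{a_{jk} - a_{j,k+m}}$ (hypothesis 6 there). We also allow
  $\alpha = 1$ in the growth condition
  $a_{jk}, b_{jk} \leq K(j^\alpha + k^\alpha)$, where \cite{C05}
  requires $\alpha < 1$.
\end{rem}

\section{Proofs}

Our starting point is the same as in \cite{C05}. Under the hypotheses
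of that paper, the next statement is due to Ball and Carr \cite{BC90}
(conservation of density) and to Carr and da Costa \cite{CdC94}
(convergence). It does not identify the limit.

\begin{thm}\label{thm:weak}
  Assume hypotheses \ref{hyp:gBD}--\ref{hyp:Q}, and let $c$ be a
  solution of \eqref{eq:gBD}. Then $\norm{c(t)} = \rho_0$ for all
  $t \geq 0$, and there is $\bar z \in [0,z_s]$ such that
  $c_k(t) \to Q_k \bar z^k$ as $t \to \infty$, for every $k$.
\end{thm}

The limit will be identified by the following estimate.

\begin{prp}\label{prp:E}
  Assume hypotheses \ref{hyp:gBD}--\ref{hyp:reg}. Fix $0 < z < z_s$
  and put $q_k := Q_k z^k$. Let $c$ be a solution of \eqref{eq:gBD}
  such that
  \[
    c_j(t) \leq q_j
    \qquad \text{for } j = 1,\dots,N \text{ and } t \geq t_0.
  \]
  Then, for every sufficiently large $C$, the function
  \[
    E_C(t) := \sum_{k=1}^\infty k \, (c_k(t) - C q_k)_+
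  \]
  is nonincreasing on $[t_0,\infty[$.
\end{prp}

To our knowledge, the use of a multiple of an equilibrium as a barrier
goes back to the results for rapidly decaying data in
\cite{BCP86,CdC94}. For $N=1$, inequality \eqref{eq:drift} below is
the condition used in \cite{BC88}. Passing to positive parts in a
linear differential inequality is standard, and is done for the tails
in \cite{C05}. What we add is that the solution need not lie below the
barrier: it is enough to follow the mass above it, and then to raise
the barrier.

\subsection{Proof of the proposition}
\label{sec:prp}

Throughout, $t \geq t_0$ and $j$ runs over $1,\dots,N$. Detailed
balance reads $a_{jk} q_j q_k = b_{jk} q_{j+k}$. With hypotheses
\ref{hyp:Q} and \ref{hyp:reg}, it gives
\[
  \frac{b_{j,k-j}}{a_{jk} q_j}
  = \frac{a_{j,k-j} \, q_{k-j}}{a_{jk} \, q_k}
  \longrightarrow \Big( \frac{z_s}{z} \Big)^j > 1
  \qquad (k \to \infty).
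\]
We may therefore fix $m > 2N$ such that, for all $k \geq m$,
\begin{equation}\label{eq:drift}
  a_{jk} q_j \leq b_{j,k-j}
  \qquad \text{and, equivalently,} \qquad
  a_{jk} q_k \leq a_{j,k-j} \, q_{k-j}.
\end{equation}
Take any $C > 0$ with $C q_k \geq \rho_0$ for all $k < m$, and set
\[
  v_k := c_k - C q_k, \qquad u_k := (v_k)_+ .
\]
Then $0 \leq u_k \leq c_k \leq \rho_0$, and $u_k = 0$ for $k < m$.

For $k \geq m$, equation \eqref{eq:large} says that
$\dot c_k = (Lc)_k$, where $L$ is the time-dependent linear operator
\[
  (Lx)_k := \sum_{j=1}^N \Big[
    a_{j,k-j} c_j \, x_{k-j} + b_{jk} \, x_{k+j}
    - (a_{jk} c_j + b_{j,k-j}) \, x_k \Big].
\]
By detailed balance, \eqref{eq:drift} and $c_j \leq q_j$,
\[
  (Lq)_k = \sum_{j=1}^N (c_j - q_j)
  (a_{j,k-j} \, q_{k-j} - a_{jk} q_k) \leq 0,
\]
so that $\dot v_k = (Lv)_k + C (Lq)_k \leq (Lv)_k$. The off-diagonal
coefficients of $L$ are nonnegative. Hence $(Lv)_k \leq (Lu)_k$ when
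$v_k > 0$, and $0 \leq (Lu)_k$ when $v_k \leq 0$. Since
$\dot u_k = 1_{\{v_k > 0\}} \dot v_k$ almost everywhere, we obtain
\begin{equation}\label{eq:sub}
  \dot u_k \leq (Lu)_k \qquad \text{for } k \geq m
  \text{ and almost all } t \geq t_0.
\end{equation}

Now fix $n \geq 1$ and let $\psi_k := \min\{k,n\}$. The coefficients
in $(Lu)_k$ are $O(k)$ and $\norm{u} \leq \rho_0$. Thus all the series
below converge absolutely, with bounds independent of $t$. Shifting
the index in the two gain terms,
\[
  \sum_{k \geq m} \psi_k (Lu)_k
  \leq \sum_{k \geq m} u_k \sum_{j=1}^N \Big[
    a_{jk} c_j (\psi_{k+j} - \psi_k)
    - b_{j,k-j} (\psi_k - \psi_{k-j}) \Big].
\]
Here we have used that $u_k = 0$ for $k < m$, and have added the
nonnegative terms $\psi_{k-j} b_{j,k-j} u_k$ with $m \leq k < m+j$.
No bracket is positive: indeed $a_{jk} c_j \leq b_{j,k-j}$ by
\eqref{eq:drift}, and
$0 \leq \psi_{k+j} - \psi_k \leq \psi_k - \psi_{k-j}$ because $\psi$
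is nondecreasing and concave. Integrating \eqref{eq:sub} in time,
multiplying by $\psi_k$ and summing, we find
\[
  \sum_{k} \min\{k,n\} \, u_k(t) \leq \sum_{k} \min\{k,n\} \, u_k(s)
  \qquad (t_0 \leq s \leq t).
\]
Letting $n \to \infty$ gives $E_C(t) \leq E_C(s)$. \qed

\subsection{Proof of the main theorem}
\label{sec:main}

Let $\bar c_k := Q_k \bar z^k$ be the limit given by Theorem
\ref{thm:weak}, and let $\rho := \norm{\bar c}$. We have
$\rho \leq \rho_s$, and $\rho \leq \rho_0$ by Fatou's lemma. If
$\bar z = z_s$, then $\rho = \rho_s$.

Suppose instead that $\bar z < z_s$, and choose
$z \in \, ]\bar z, z_s[$. Since $c_j(t) \to \bar c_j < q_j$ for
$j \leq N$, Proposition \ref{prp:E} applies for some $t_0$. For large
$C$ and $t \geq t_0$, it gives
\[
  \rho_0 = \sum_k k \min\{c_k(t), C q_k\} + E_C(t)
  \leq \sum_k k \min\{c_k(t), C q_k\} + E_C(t_0).
\]
Let $t \to \infty$. As $\sum_k k q_k < \infty$, dominated convergence
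yields $\rho_0 \leq \rho + E_C(t_0)$. Now let $C \to \infty$. As
$\sum_k k c_k(t_0) < \infty$ and every $q_k$ is positive, dominated
convergence yields $E_C(t_0) \to 0$. Hence $\rho = \rho_0$.

In both cases $\rho = \min\{\rho_0,\rho_s\}$, and $c(t)$ converges
weak-$*$ to $\bar c = c^\rho$. Finally, by dominated convergence once
more,
\[
  \norm{c(t) - \bar c}
  = \rho_0 - \rho + 2 \sum_k k \, (\bar c_k - c_k(t))_+
  \longrightarrow \rho_0 - \rho,
\]
so the convergence is strong when $\rho_0 \leq \rho_s$. \qed

\subsection{Proof of the weak-$*$ convergence}
\label{sec:weak}

We end with a proof of Theorem \ref{thm:weak}, which is independent of
the two preceding subsections. It is the free energy argument of
\cite{BCP86,CdC94}. We regularize the logarithm so that it applies to
every solution, also for rates of linear growth.

\paragraph{Conservation of density.}
Write $W_{jk} = A_{jk} - B_{jk}$, with $A_{jk} := a_{jk} c_j c_k$ and
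$B_{jk} := b_{jk} c_{j+k}$. Double sums will run over the pairs with
$\min\{j,k\} \leq N$. At most $2N$ of these pairs have a given value
of $j+k$, so
\begin{equation}\label{eq:M}
  \sum_{j,k} (A_{jk} + B_{jk})
  \leq M := 2K \norm{c} (\norm{c} + N).
\end{equation}
It follows that $\sum_k \abs{\dot c_k} \leq \frac32 M$ and that, for
every bounded sequence $\psi$,
\begin{equation}\label{eq:weakform}
  \sum_k \psi_k \dot c_k
  = \frac12 \sum_{j,k} (\psi_{j+k} - \psi_j - \psi_k) W_{jk}.
\end{equation}
The time-integrated form of \eqref{eq:weakform} holds even if $\psi$
only has bounded increments. To see this, let $\Lambda$ bound
$\abs{\psi_1}$ and all $\abs{\psi_{k+1} - \psi_k}$. The bounded
sequences $\psi^n_k := \psi_{\min\{k,n\}}$ satisfy
$\abs{\psi^n_k} \leq \Lambda k$ and
$|\psi^n_{j+k} - \psi^n_j - \psi^n_k| \leq 2 \Lambda N$ for the pairs
in question, so we can let $n \to \infty$ by dominated convergence.
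The choice $\psi_k = k$ gives $\norm{c(t)} = \rho_0$. In particular
$M$ is constant. The case $\rho_0 = 0$ being trivial, we assume
$M > 0$.

\paragraph{The free energy.}
Let $\ell_k := \log (Q_k z_s^k)$. By hypothesis \ref{hyp:Q} we have
$\ell_{k+1} - \ell_k \to 0$, and hence $\ell_k = o(k)$. On
$\mathcal B := \{x \in X^+ : \norm{x} \leq \rho_0\}$ define
\[
  V(x) := \sum_k x_k (\log x_k - 1 - \ell_k),
\]
with $0 \log 0 = 0$. Treating the cases $x_k \leq k^{-4}$ and
$x_k > k^{-4}$ separately, we get
\[
  x_k \abs{\log x_k}
  \leq 2 k^{-2} + \big( 4 \log k + \log(1+\rho_0) \big) x_k.
\]
The $k$th term of $V$ is thus at most $2k^{-2} + o(k) \, x_k$ in
absolute value, and the series converges uniformly on $\mathcal B$.
Therefore $V$ is bounded and weak-$*$ continuous on $\mathcal B$. We
claim that
\begin{equation}\label{eq:H}
  V(c(s)) - V(c(t))
  \geq \frac{1}{2M} \int_s^t \sum_{j,k} W_{jk}^2 \, d\tau
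  \qquad (0 \leq s \leq t).
\end{equation}

For $0 < \e \leq 1$, define $V_\e$ by replacing $x_k(\log x_k - 1)$
with $\int_0^{x_k} \log(y+\e) \, dy$ in $V$. By monotone convergence,
$V_\e(x) \to V(x)$ as $\e \to 0$. We apply \eqref{eq:weakform} to the
weights $\log(c_k + \e)$, which are bounded uniformly in $k$ and in
time, and its integrated form to the weights $\ell_k$. Since
$\ell_{j+k} - \ell_j - \ell_k = \log(a_{jk}/b_{jk})$, this gives
\begin{equation}\label{eq:Heps}
  V_\e(c(s)) - V_\e(c(t))
  = \frac12 \int_s^t \sum_{j,k} W_{jk} \log R_{jk} \, d\tau,
\end{equation}
where, omitting the indices $jk$,
\[
  R := \frac{a (c_j+\e)(c_k+\e)}{b (c_{j+k}+\e)}
  = \frac{A + \e b r}{B + \e b},
  \qquad r := \frac{a}{b} (c_j + c_k + \e).
\]
If $A \geq B$, then $R \geq \min\{1,r\}$, so $\log R \geq -1/r$ and
\[
  W \log R \geq -A/r \geq - b \min\{c_j,c_k\}.
\]
If $A < B$, then $R \leq \max\{1,r\}$, so $\log R \leq r$ and
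\[
  W \log R \geq -Br \geq -(2\rho_0 + 1) \, a \, c_{j+k}.
\]
These lower bounds do not depend on $\e$. By hypothesis
\ref{hyp:growth} they are summable over our pairs $(j,k)$, with sums
bounded in time. So Fatou's lemma applies to \eqref{eq:Heps}. Whenever
$W \neq 0$, we have as $\e \to 0$
\[
  W \log R \longrightarrow (A-B) \log \frac{A}{B}
  \geq \frac{(A-B)^2}{\max\{A,B\}} \geq \frac{W^2}{M},
\]
the limit being $+\infty$ if $A$ or $B$ vanishes. This proves
\eqref{eq:H}.

\paragraph{Convergence.}
By \eqref{eq:H}, $V(c(t))$ decreases to a finite limit $V_\infty$, and
each $W_{1k}$ is square integrable on $[0,\infty[$. Each $W_{1k}$ is
also Lipschitz in time, because all $c_i$ and $\dot c_i$ are bounded.
Hence $W_{1k}(t) \to 0$ as $t \to \infty$.

Every sequence of times tending to infinity has a subsequence along
which $c$ converges termwise to some $x \in \mathcal B$. Such a limit
satisfies $a_{1k} x_1 x_k = b_{1k} x_{k+1}$ for all $k$, so
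$x_k = Q_k z^k$ with $z = x_1$. Moreover $z \leq z_s$ because
$x \in X$, and $V(x) = V_\infty$ by continuity. But the function
$y \mapsto y (\log y - 1 - \ell_k)$ is strictly decreasing on
$[0, Q_k z_s^k]$ for each $k$, so at most one $z \in [0,z_s]$ meets
these conditions. All subsequential limits therefore coincide, which
proves Theorem \ref{thm:weak}. \qed

\end{document}
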